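\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Wp}{W^1_{\mathbf p}}
\newcommand{\WP}{W^{1,\Phi}}

\begin{document}

\title[Anisotropic Sobolev spaces on domains]{Embedding and extension theorems for anisotropic Sobolev spaces on convex and smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study functions on a bounded domain whose partial derivatives are integrable to different powers $p_1,\dots,p_n$, with no boundary conditions. For every convex domain we find necessary and sufficient conditions for the embeddings into Lebesgue and H\"older spaces and, when all $p_i>1$, for the extension to $\R^n$. For the ball, and for almost every rotation of any $C^{1,1}$ domain, we obtain the critical exponent and the exact range of the extension property in closed form.

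The criteria for integrability and extension are proved for fully anisotropic Orlicz--Sobolev spaces. The extension is constructed by successive Lipschitz corrections in norms that change with the size of the gradient.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $1\le p_1\le\dots\le p_n<\infty$. For a domain $\Omega\subset\R^n$, let $\Wp(\Omega)$ be the space of functions with finite norm
$$
\|u\|_{L^1(\Omega)}+\sum_{i=1}^n\|D_iu\|_{L^{p_i}(\Omega)},
\qquad\text{and put}\qquad
\tau_0=\frac1n\Big(\sum_{i=1}^n\frac1{p_i}-1\Big).
$$
If $\tau_0>0$, then compactly supported functions satisfy the classical inequality
\begin{equation}\label{troisi}
\|u\|_{L^{1/\tau_0}}\le C\prod_{i=1}^n\|D_iu\|_{L^{p_i}}^{1/n}
\end{equation}
(see Troisi \cite{Tr} and Adams \cite{Ad}). Much less is known for functions that do not vanish on the boundary. The usual method is to flatten the boundary and reflect, but a change of variables mixes derivatives which here belong to different spaces.

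Embedding theorems with the exponents of the whole space were obtained for domains of rectangular type (see R\'akosn\'{\i}k \cite{Ra} and Kruzhkov and Kolodii \cite{KK}). Ha\v skovec and Schmeiser \cite{HS} extended them to ``semirectangular'' domains, and showed by an example that they fail in general. The horn conditions of Besov and Il'in give sufficient conditions for embeddings on further classes of domains \cite{BIN,Be}. Extension from anisotropic spaces was studied by Burenkov and Fain \cite{BF}. Fain's two-page note \cite{Fa} concerns extension for derivatives summable to different powers; we have not had access to it and cannot compare its hypotheses with ours.

The basic questions have remained open for the simplest curved domains. In \cite{CHV}, the known anisotropic extension domains are listed, and the case of Lipschitz domains is recorded as unknown. Chems Eddine and Repov\v s \cite{CR} ask how the H\"older embedding should be modified on non-rectangular domains. (Both papers allow variable exponents; ours are constant.)

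In this paper we answer these questions for all bounded convex domains. We call $\Omega$ an \emph{extension domain} for a space if every function of this space on $\Omega$ is the restriction of a function of the same space on $\R^n$. By the open mapping theorem, the extension can then be chosen with a comparable norm. For a set $R\subset\R^n$, put
$$
V_\Omega(R)=\inf_{x\in\Omega}|\Omega\cap(x+R)|.
$$
Given $\tau\in\R$, set
$$
\kappa_i=\frac1{p_i}-\tau,\qquad Q_r^\tau=\prod_{i=1}^n(-r^{\kappa_i},r^{\kappa_i}).
$$
We say that $\Omega$ satisfies condition $(D_\tau)$ if, for some $c>0$,
$$
V_\Omega(Q_r^\tau)\ge cr\qquad\text{for all}\quad 0<r\le1 .
$$

\begin{theorem}\label{convex}
Let $\Omega$ be a bounded convex domain.
\begin{enumerate}
\item[(i)] Let $1\le q<\infty$. Then $\Wp(\Omega)\subset L^q(\Omega)$ if and only if $(D_{1/q})$ holds.
\item[(ii)] Let $\tau<0$. Every $u\in\Wp(\Omega)$ has a representative satisfying
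\begin{equation}\label{holder}
|u(x)-u(y)|\le C\|u\|_{\Wp(\Omega)}\max_i|x_i-y_i|^{|\tau|/\kappa_i}
\end{equation}
if and only if $(D_\tau)$ holds.
\item[(iii)] Let $p_1>1$. Then $\Omega$ is an extension domain for $\Wp$ if and only if $(D_{\tau_0})$ holds.
\end{enumerate}
\end{theorem}

In particular, for $p_1>1$ and $\tau_0>0$, a convex domain has the extension property exactly when it preserves the exponent in \eqref{troisi}. For smooth domains, convex or not, the conditions become explicit.

\begin{theorem}\label{smooth}
Let $\Omega$ be a bounded domain of class $C^{1,1}$.
\begin{enumerate}
\item[(i)] Let $p_1<q<\infty$. Then $\Wp(\Omega)\subset L^q(\Omega)$ provided that
\begin{equation}\label{ballq}
\sum_{i=1}^n\max\Big\{\frac1{p_i}-\frac1q,\ \frac12\Big(\frac1{p_1}-\frac1q\Big)\Big\}\le1 .
\end{equation}
\item[(ii)] Let $p_1>1$. Then $\Omega$ is an extension domain for $\Wp$ provided that
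\begin{equation}\label{balle}
\frac1{p_1}+\tau_0\le\frac2{p_n}.
\end{equation}
\end{enumerate}
Both conditions are necessary for a ball. They are also necessary for almost every rotation of any given $\Omega$.
\end{theorem}

Thus, for $p_1>1$, the disc is an extension domain if and only if $1/p_1-1/p_2\le1/3$. For $\mathbf p=(6/5,6)$, the embedding into $L^q$ holds for all finite $q$ on a square with sides parallel to the axes. On the disc it holds exactly for $q\le6$, and on the square turned by $45^\circ$ exactly for $q\le3$ (see Section 7). Many authors include the requirement $u\in L^{p_n}$ in the definition of the space. In this example it does not change the space on the disc, so the disc fails to be an extension domain under either convention.

The factor $1/2$ in \eqref{ballq} also appears in the horn condition for the disc. For $1<p_i<q$, the sufficiency in Theorem \ref{smooth}(i) is close to the embedding theorems of \cite{BIN}.

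The product structure is not needed for our main results. Let $\Phi:\R^n\to[0,\infty)$ be an even convex function, positive outside the origin, such that
\begin{equation}\label{ab}
t^a\Phi(\xi)\le\Phi(t\xi)\le t^b\Phi(\xi)\qquad(t\ge1,\ \xi\in\R^n)
\end{equation}
for some $1\le a\le b<\infty$. Let $\WP(\Omega)$ consist of the functions $u\in L^1(\Omega)$ with $\int_\Omega\Phi(\nabla u)<\infty$. For $\Phi(\xi)=\sum|\xi_i|^{p_i}$ this is $\Wp(\Omega)$, with $a=p_1$ and $b=p_n$. For $\lambda>0$, put
$$
B_\lambda=\{x:\ x\cdot\xi<1\ \text{whenever}\ \Phi(\xi)\le\lambda\},\qquad K_\lambda=h_\lambda B_\lambda,
$$
where $h_\lambda>0$ is determined by $|K_\lambda|=1/\lambda$. Finally, let $\Psi$ be a convex function on $[0,\infty)$ with $\Psi(0)=0$ and $0<\Psi(2t)\le D\Psi(t)$ for $t>0$.

\begin{theorem}\label{orlicz}
Let $\Omega$ be a bounded convex domain.
\begin{enumerate}
\item[(i)] The embedding $\WP(\Omega)\subset L^\Psi(\Omega)$ holds if and only if
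$$\inf_{\lambda\ge1}\lambda\,V_\Omega\big(\Psi^{-1}(\lambda)B_\lambda\big)>0.$$
\item[(ii)] Let $a>1$. Then $\Omega$ is an extension domain for $\WP$ if and only if
$$\inf_{\lambda\ge1}\lambda\,V_\Omega(K_\lambda)>0.$$
\end{enumerate}
\end{theorem}

Our extensions have compact support. Hence, under the condition in (ii), Cianchi's optimal embedding \cite{Ci}, which concerns functions vanishing on the boundary, holds on $\Omega$ without that restriction.

The role of measure density in the isotropic extension problem was clarified by Haj\l asz, Koskela and Tuominen \cite{HKT}. The embedding proof below uses the truncation method of Maz'ya \cite{Ma} (see also Tartar \cite{Ta}). Letting the widths in different directions depend on the level, under a constraint on their product, is a device from Kolyada's rearrangement estimates \cite{K1,K2}. The extension proof uses Lipschitz truncation \cite{AF,Ha} and McShane's formula \cite{Mc}; the new step is to combine the truncations belonging to different norms.

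Our extension is nonlinear, and we do not know whether it can always be replaced by a linear operator. We also leave open the extension problem for $a=1$, and the embeddings into $L^\infty$ and into Orlicz spaces of exponential type.

\section{Definitions and auxiliary results}

Below, $\Omega$ is a bounded domain. The letters $c$ and $C$ denote positive constants that do not depend on the points, scales and levels under consideration. We write $u_E$ for the mean of $u$ over $E$.

\subsection{Convex bodies}
By a \emph{body} we mean a bounded open convex set $R$ that is symmetric about the origin. Put
$$
H_R(\xi)=\sup_{x\in R}x\cdot\xi,\qquad w(R)=\min_{|\xi|=1}H_R(\xi),\qquad d(R)=\max_{|\xi|=1}H_R(\xi).
$$
If $G$ is a convex domain and $x\in\overline G$, then the homothety with centre $x$ shows that
\begin{equation}\label{doubling}
|G\cap(x+tR)|\le t^n|G\cap(x+R)|\qquad(t\ge1).
\end{equation}
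We also have
\begin{equation}\label{slab}
|\{y\in R:|y|\le\delta\}|\le n\delta\,|R|/d(R).
\end{equation}
Indeed, choose a unit vector $e$ with $H_R(e)=d(R)$, and let $s$ be the largest area of a section of $R$ orthogonal to $e$. The left-hand side is at most $2\delta s$. The two cones over the largest section give $|R|\ge2s\,d(R)/n$.

\subsection{Norms associated with $\Phi$}
We equip $\WP(\Omega)$ with the sum of the $L^1$ norm of $u$ and the Luxemburg norm of $\nabla u$. It is a Banach space. By \eqref{ab}, a bound for the latter norm is equivalent to a bound for $\int\Phi(\nabla u)$.

Let $N_\lambda(x)=\sup\{x\cdot\xi:\Phi(\xi)\le\lambda\}$ be the norm with unit ball $B_\lambda$, and let $N_\lambda^*=H_{B_\lambda}$ be the dual norm. Then $N_\lambda^*(\xi)\le1$ if and only if $\Phi(\xi)\le\lambda$. In particular, a function that is $1$-Lipschitz with respect to $N_\lambda$ satisfies $\Phi(\nabla u)\le\lambda$ a.e.

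Since $\Phi(\xi/N^*_\lambda(\xi))=\lambda$ for $\xi\ne0$, condition \eqref{ab} gives
\begin{equation}\label{lower}
\Phi(\xi)\ge\lambda\min\{N_\lambda^*(\xi)^a,\,N_\lambda^*(\xi)^b\}.
\end{equation}
Consequently,
\begin{equation}\label{young}
N_\lambda^*(\xi)\le\delta+\delta^{1-b}\,\Phi(\xi)/\lambda\qquad(0<\delta\le1).
\end{equation}
Comparing the sublevel sets of $\Phi$ by \eqref{ab}, we get
\begin{equation}\label{levels}
(\mu/\lambda)^{1/b}N_\lambda\le N_\mu\le(\mu/\lambda)N_\lambda\qquad(\lambda\le\mu).
\end{equation}
Thus $\frac12B_\lambda\subset B_{2\lambda}\subset B_\lambda$. As $(h_{2\lambda}/h_\lambda)^n=|B_\lambda|/(2|B_{2\lambda}|)$, it follows that
\begin{equation}\label{neighbours}
\tfrac12h_\lambda\le h_{2\lambda}\le2h_\lambda,\qquad \tfrac14K_\lambda\subset K_{2\lambda}.
\end{equation}

For $\Phi(\xi)=\sum|\xi_i|^{p_i}$, the norm $N_\lambda(x)$ lies between the maximum and the sum of the numbers $\lambda^{1/p_i}|x_i|$. In this case, with $r=1/\lambda$,
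\begin{equation}\label{boxes}
n^{-1}Q_r^\tau\subset\lambda^\tau B_\lambda\subset Q_r^\tau,\qquad h_\lambda\asymp\lambda^{\tau_0}.
\end{equation}
The second relation follows from the first, because $|Q^{\tau_0}_r|=2^nr$.

\subsection{Poincar\'e inequalities}
The first lemma is the usual argument of integration along segments.

\begin{lemma}\label{segments}
Let $\mathcal O$ be an open set and $R$ a body. Let $E,G\subset\mathcal O\cap(x+4R)$ be sets of positive measure such that $[y,z]\subset\mathcal O$ for all $y\in E$ and $z\in G$. Let $u\in W^{1,1}(\mathcal O)$, and assume that
$$H_R(\nabla u)\le s+F\qquad\text{on}\quad\mathcal O\cap(x+4R),$$
where $s\ge0$ is a constant and $0\le F\in L^1(\R^n)$. Then
$$
\frac1{|E|}\int_E|u-u_G|\le8s+8\|F\|_{L^1}\int_0^1\min\Big\{\frac1{(1-t)^n|E|},\frac1{t^n|G|}\Big\}\,dt .
$$
\end{lemma}

\begin{proof}
For smooth $u$, since $z-y\in8R$, we have
$$
|u(y)-u(z)|\le8\int_0^1H_R\big(\nabla u(y+t(z-y))\big)\,dt .
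$$
Average this over $E\times G$. For any $F\ge0$, the mean of $F(y+t(z-y))$ over $E\times G$ is at most $\|F\|_{L^1}$ times the minimum in the statement: integrate first in $y$, or first in $z$. This bound shows that the averaged inequality passes to limits in $W^{1,1}(\mathcal O)$, so it holds for all $u$. The same bound then gives the lemma.
\end{proof}

Write $u_{x,R}$ for the mean of $u$ over $\Omega\cap(x+R)$. A body $R$ is called \emph{admissible} if, for all $x\in\Omega$ and $u\in W^{1,1}(\Omega)$,
\begin{equation}\label{poincare}
\int_{\Omega\cap(x+R)}|u-u_{x,R}|\le2^{n+4}\int_{\Omega\cap(x+4R)}H_R(\nabla u).
\end{equation}
Let $E=\Omega\cap(x+R)$. By Lemma \ref{segments} with $s=0$, inequality \eqref{poincare} holds whenever some set $G$ with $|G|\ge|E|$ satisfies the geometric hypotheses of that lemma in $\Omega$. Taking $G=E$, we obtain the following statement.

\begin{lemma}\label{admconvex}
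If $\Omega$ is convex, then every body is admissible.
\end{lemma}

\begin{lemma}\label{admsmooth}
Let $\Omega$ be of class $C^{1,1}$. There is $\e_0>0$ such that every body with $d(R)^2\le\e_0w(R)$ is admissible and satisfies $V_\Omega(R)\ge4^{-n}|R|$.
\end{lemma}

\begin{proof}
Write $\Omega=\{\varphi>0\}$, where $\nabla\varphi$ is $L$-Lipschitz on $\R^n$ and $|\nabla\varphi|\ge\beta>0$ near $\partial\Omega$. The hypothesis implies $d(R)\le\e_0$.

Fix $x\in\Omega$. If $x+R\subset\Omega$, take $G=x+R$. Otherwise $x$ is close to $\partial\Omega$, and $\nu=\nabla\varphi(x)$ satisfies $|\nu|\ge\beta$. Choose $v\in\overline R$ with $\nu\cdot v=H_R(\nu)$, and take $G=x+3v+R$. For $y\in\Omega\cap(x+R)$, $z\in G$ and $\zeta\in[y,z]$,
$$
\nabla\varphi(\zeta)\cdot(z-y)\ge H_R(\nu)-20L\,d(R)^2\ge(\beta-20L\e_0)\,w(R)>0
$$
if $\e_0$ is small. Hence $\varphi$ increases along $[y,z]$, and this segment lies in $\Omega$.

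In both cases $G\subset\Omega\cap(x+4R)$ and $|G|=|R|$. Therefore $R$ is admissible and $V_\Omega(4R)\ge|R|$. It remains to apply the last inequality to $R/4$, which also satisfies the hypothesis.
\end{proof}

\section{Embedding estimates}

We first prove a sufficient condition that covers both convex and smooth domains.

\begin{theorem}\label{embed}
Assume that for every $\lambda\ge1$ there is an admissible body $R_\lambda\subset\Psi^{-1}(\lambda)B_\lambda$ with $V_\Omega(R_\lambda)\ge c_0/\lambda$, where $c_0>0$. Then $\WP(\Omega)\subset L^\Psi(\Omega)$.
\end{theorem}

\begin{proof}
Let $0\le v\in\WP(\Omega)$ and $m=|\{v>0\}|$. We claim that if $\lambda\ge1$ and $\lambda m\le c_0/2$, then
\begin{equation}\label{step}
\int_\Omega v\le C_1\Psi^{-1}(\lambda)\Big(m+\frac1\lambda\int_\Omega\Phi(\nabla v)\Big),
\end{equation}
where $C_1$ depends only on $n$.

Put $R=R_\lambda$, and choose a maximal family of points $x_j\in\Omega$ with $x_j-x_l\notin R$ for $j\ne l$. The sets $P_j=\Omega\cap(x_j+R)$ cover $\Omega$. The sets $x_j+R/2$ are disjoint, so no point belongs to more than $9^n$ of the sets $x_j+4R$. The function $v$ vanishes on at least half of each $P_j$, whence
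$$\int_{P_j}v\le2\int_{P_j}|v-v_{P_j}|.$$
Summing the inequalities \eqref{poincare}, we obtain
$$
\int_\Omega v\le C_1\int_\Omega H_R(\nabla v)\le C_1\Psi^{-1}(\lambda)\int_{\{v>0\}}N_\lambda^*(\nabla v).
$$
Now \eqref{step} follows from \eqref{young} with $\delta=1$.

Let $u\in\WP(\Omega)$. Fix an integer $k_0$ with $\Psi(2^{k_0})\ge1$. For $M>0$ and $k\ge k_0$, set
$$
\lambda_k=\Psi(2^k),\qquad m_k=|\{|u|>2^kM\}|,\qquad b_k=\lambda_km_k,
$$
$$
e_k=\int_{\{2^kM<|u|<2^{k+1}M\}}\Phi(\nabla u).
$$
Choose $M\ge2DC_1$ so large that $b_{k_0}\le c_0/2$ and $\sum_{k\ge k_0}e_k\le c_0/2$.

Suppose that $b_k\le c_0/2$. Then \eqref{step} applies with $\lambda=\lambda_k$ and $v=\min\{(|u|-2^kM)_+,\,2^kM\}$. It gives
$$Mm_{k+1}\le C_1(m_k+e_k/\lambda_k).$$
Since $\lambda_{k+1}\le D\lambda_k$, we get
$$
b_{k+1}\le\tfrac12(b_k+e_k)\le c_0/2 .
$$
By induction this holds for all $k\ge k_0$. Hence $\sum b_k\le2b_{k_0}+\sum e_k<\infty$, and
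$$
\int_\Omega\Psi(|u|/M)\le\lambda_{k_0}|\Omega|+D\sum_{k\ge k_0}b_k<\infty. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}(ii)]
Here all $\kappa_i$ are positive. Write $Q_r=Q_r^\tau$ and $P_r(x)=\Omega\cap(x+Q_r)$, and let $\|u\|$ be the norm in $\Wp(\Omega)$.

Assume $(D_\tau)$. By monotonicity, it holds with another constant in any bounded range of $r$. Lemma \ref{admconvex}, H\"older's inequality and \eqref{doubling} give
\begin{equation}\label{campanato}
\frac1{|P_r(x)|}\int_{P_r(x)}|u-u_{P_r(x)}|\le C\|u\|\sum_ir^{\kappa_i}|P_r(x)|^{-1/p_i}\le C\|u\|r^{|\tau|}.
\end{equation}
By \eqref{doubling}, we also have $|P_{2r}(x)|\le C|P_r(x)|$. Summing over dyadic values of $r$, we see that the means $u_{P_r(x)}$ have a limit $\tilde u(x)$ as $r\to0$, and that
$$|\tilde u(x)-u_{P_r(x)}|\le C\|u\|r^{|\tau|}.$$
The means converge to $u$ in $L^1_{\rm loc}(\Omega)$, so $\tilde u=u$ a.e.

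Given distinct $x,y\in\Omega$, put $r=\max_i|x_i-y_i|^{1/\kappa_i}$ and $A=2^{1/\kappa_n}$. Then
$$P_r(y)\subset P_{Ar}(x)\subset P_{A^2r}(y),$$
so these three sets have comparable measures. By \eqref{campanato}, the means over $P_r(y)$ and $P_{Ar}(x)$ differ by at most $C\|u\|r^{|\tau|}$. This proves \eqref{holder}.

Conversely, assume \eqref{holder}. If $r$ is small, then for every $x\in\Omega$ the boundary of $x+Q_r$ meets $\Omega$. Apply \eqref{holder} to $x$, a point of this intersection, and the function
$$u(y)=\big(1-\max_ir^{-\kappa_i}|y_i-x_i|\big)_+.$$
With $m=|P_r(x)|$ we obtain
$$
1\le Cr^{|\tau|}m+C\sum_i(m/r)^{1/p_i}.
$$
Hence $m\ge cr$ for small $r$, and by monotonicity for all $r\le1$.
\end{proof}

\section{Extension of functions}

The shape of the sets over which a function should be averaged depends on the size of its gradient. For this reason we do not use a fixed Whitney decomposition of the complement of $\Omega$.

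\begin{theorem}\label{extend}
Let $a>1$. Assume that there are $\e\in(0,1]$ and $c_0>0$ such that every body $R=tK_\lambda$, with $0<t\le\e$ and $\lambda\ge1$, is admissible and satisfies
\begin{equation}\label{density}
V_\Omega(R)\ge c_0|R|.
\end{equation}
Then every $u\in\WP(\Omega)$ has an extension $U\in\WP(\R^n)$ with compact support.
\end{theorem}

In this section $u$ is fixed, and constants may depend on it. The subscript $k\ge0$ in $N_k$, $N_k^*$, $B_k$, $K_k$ and $h_k$ stands for $\lambda=2^k$. Put $\theta=2^{-1/b}$. By \eqref{levels},
\begin{equation}\label{gap}
N_k\le\theta N_{k+1}.
\end{equation}

\begin{lemma}\label{truncation}
Under the assumptions of Theorem \ref{extend}, there are measurable sets $F_0\subset F_1\subset\dots\subset\Omega$ and a constant $L>0$ such that
\begin{equation}\label{small}
\sum_{k\ge0}2^k|\Omega\setminus F_k|<\infty
\end{equation}
and
\begin{equation}\label{lip}
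|u(x)-u(y)|\le LN_k(x-y)\qquad(x,y\in F_k,\ k\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\nabla u$ on $\Omega$ and $f=0$ elsewhere. Set
$$
O_k=\Big\{x:\ \sup_{h>0}\frac1{|hB_k|}\int_{x+hB_k}N_k^*(f)>2\Big\}.
$$
The weak type inequality for the maximal function holds with constant $3^n$ for the balls of any norm. Together with \eqref{lower}, it gives
$$
|O_k|\le3^n\int_{\{N_k^*(f)>1\}}N_k^*(f)\le3^n\int_{\{\Phi(f)>2^k\}}\big(2^{-k}\Phi(f)\big)^{1/a}.
$$
Since $a>1$, it follows that $\sum2^k|O_k|\le C\int\Phi(f)$. Let $F_k$ be the set of Lebesgue points of $u$ in $\Omega\setminus\bigcup_{j\ge k}O_j$, with $u$ taking its Lebesgue values there. Then \eqref{small} holds.

Let $\mathcal R$ be the family of bodies $hB_j$ with $j\ge0$ and $0<h\le\e h_j$. For $R\in\mathcal R$ and $x\in\Omega$, denote by $\omega(x,R)$ the mean of $|u-u_{x,R}|$ over $\Omega\cap(x+R)$. By \eqref{poincare} and \eqref{density},
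\begin{equation}\label{osc}
\omega(x,R)\le\frac C{|R|}\int_{x+4R}H_R(f).
\end{equation}
Moreover, if $R'\in\mathcal R$, $y\in\Omega$ and $y+R'\subset x+R$, then \eqref{density} gives
\begin{equation}\label{compare}
|u_{y,R'}-u_{x,R}|\le C\,\frac{|R|}{|R'|}\,\omega(x,R).
\end{equation}

We use \eqref{osc} in two ways. First, let $x\in F_k$ and $h\le\e h_k$. Since $x\notin O_k$, we have $\omega(x,hB_k)\le Ch$. Applying \eqref{compare} to the radii $h,h/2,h/4,\dots$, we obtain
\begin{equation}\label{point}
|u(x)-u_{x,hB_k}|\le Ch .
\end{equation}

Second, let $x$ be any point of $\Omega$. By \eqref{young} with $\delta=1$, and since $|K_j|=2^{-j}$,
$$
\omega(x,\e K_j)\le Ch_j\Big(1+\int\Phi(f)\Big)\le Ch_j .
$$
Put $\mu_j(x)=u_{x,\e K_j}$. By \eqref{neighbours}, the body $\frac\e4K_j$ lies in both $\e K_j$ and $\e K_{j+1}$. Hence
\begin{equation}\label{vertical}
|\mu_j(x)-\mu_{j+1}(x)|\le Ch_j .
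\end{equation}
If $N_j(x-y)\le\e h_j/2$, then $y+\frac\e2K_j$ lies in both $x+\e K_j$ and $y+\e K_j$. Hence
\begin{equation}\label{horizontal}
|\mu_j(x)-\mu_j(y)|\le Ch_j\qquad\text{if}\quad N_j(x-y)\le\e h_j/2 .
\end{equation}

Now let $x,y\in F_k$ be distinct, and put $h=N_k(x-y)$. If $h\le\e h_k/2$, then $y+hB_k\subset x+2hB_k$, and \eqref{lip} follows from \eqref{compare} and \eqref{point}.

Let $h>\e h_k/2$. Denote by $l$ the least integer in $[0,k]$ such that
$$N_j(x-y)>\e h_j/2\qquad\text{for all}\quad l\le j\le k.$$
By \eqref{gap}, we have $h_j\le2\e^{-1}\theta^{k-j}h$ for these $j$. Furthermore,
$$|\mu_l(x)-\mu_l(y)|\le Ch_l.$$
For $l=0$ this holds because $|\mu_0|\le C\|u\|_{L^1}$ and $h_0$ is a constant. For $l\ge1$ it follows from \eqref{horizontal} and \eqref{vertical} with $j=l-1$, and from \eqref{neighbours}. Using \eqref{point} at the radius $\e h_k$, and then \eqref{vertical}, we conclude that
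$$
|u(x)-u(y)|\le C\sum_{j=l}^kh_j\le Ch. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{extend}]
Dividing $u$ by $L$, we may assume that $L=1$ in \eqref{lip}. By \eqref{small}, we can choose $k_0\ge1$ so that $F_{k_0}\ne\emptyset$ and
\begin{equation}\label{start}
|\Omega\setminus F_k|<c_0\e^n2^{-k-1}\qquad(k\ge k_0).
\end{equation}
For $k\ge k_0$ and $y\in\R^n$, set
$$
u_k^-(y)=\sup_{x\in F_k}\big[u(x)-N_k(x-y)\big],\qquad u_k^+(y)=\inf_{x\in F_k}\big[u(x)+N_k(x-y)\big].
$$
These functions are $1$-Lipschitz with respect to $N_k$, they equal $u$ on $F_k$, and $u_k^-\le u_k^+$. Define
$$
U_{k_0-1}=0,\qquad U_k=\max\big\{u_k^-,\,\min\{U_{k-1},u_k^+\}\big\}\quad(k\ge k_0).
$$
By induction and \eqref{gap}, the function $U_k$ is $1$-Lipschitz with respect to $N_k$. It equals $u$ on $F_k$. Let
$$S_k=\{y:U_k(y)\ne U_{k-1}(y)\}.$$
Since $u$ is bounded on $F_{k_0}$, the set $S_{k_0}$ is bounded. The main point is the estimate
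\begin{equation}\label{main}
|S_k|\le C|\Omega\setminus F_{k-1}|\qquad(k>k_0).
\end{equation}

For $x\in F_k$, let $\rho(x)$ be the $N_k$-distance from $x$ to $F_{k-1}$. Both $u$ and $U_{k-1}$ are $1$-Lipschitz on $F_k$ with respect to $N_k$, and they agree on $F_{k-1}$. Therefore
$$|u(x)-U_{k-1}(x)|\le2\rho(x).$$
If $y\in S_k$, then $U_{k-1}(y)\notin[u_k^-(y),u_k^+(y)]$. Hence there is $x\in F_k$ such that
$$
N_k(x-y)<|u(x)-U_{k-1}(y)|\le2\rho(x)+\theta N_k(x-y).
$$
In the last step we used \eqref{gap} and the fact that $U_{k-1}$ is $1$-Lipschitz with respect to $N_{k-1}$. Thus $\rho(x)>0$ and
\begin{equation}\label{cover}
y\in x+A\rho(x)B_k,\qquad A=2/(1-\theta).
\end{equation}

The ball $x+\rho(x)B_k$ does not meet $F_{k-1}$. If $\rho(x)\ge\e h_k$, then \eqref{density} would give $|\Omega\setminus F_{k-1}|\ge c_0\e^n2^{-k}$, contrary to \eqref{start}. So $\rho(x)<\e h_k$, and \eqref{density} applies to this ball.

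By Vitali's covering lemma, there is a disjoint subfamily $x_j+\rho_jB_k$ such that each of these balls meets a member of the subfamily with $\rho(x)\le2\rho_j$. By \eqref{cover}, the sets $x_j+(3+2A)\rho_jB_k$ cover $S_k$. Consequently,
$$
|S_k|\le C\sum_j|\rho_jB_k|\le C\sum_j|\Omega\cap(x_j+\rho_jB_k)|\le C|\Omega\setminus F_{k-1}|,
$$
which is \eqref{main}.

By \eqref{slab} and \eqref{density}, the numbers $d(K_k)$ are bounded. Since $S_k\subset\Omega+A\e K_k$ for $k>k_0$, all the functions $U_k$ vanish outside one bounded set. By \eqref{main} and \eqref{small}, the function
$$g=\sum_{k\ge k_0}2^k\chi_{S_k}$$
is integrable. We have $\Phi(\nabla U_k)\le2^k$ a.e., and $\nabla U_k=\nabla U_{k-1}$ a.e. outside $S_k$. By induction, $\Phi(\nabla U_k)\le g$ a.e. for every $k$.

Almost every point belongs to finitely many $S_k$, so $\nabla U_k$ converges a.e. Since $|\xi|\le C(1+\Phi(\xi))$, it converges in $L^1$. By Friedrichs' inequality, $U_k$ converges in $W^{1,1}(\R^n)$ to a function $U$ with compact support. This function satisfies $\Phi(\nabla U)\le g$. It equals $u$ a.e. on $\bigcup F_k$, that is, a.e. on $\Omega$.
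\end{proof}

\section{Necessary conditions}

We prove necessity in a form that also applies to certain boundary points of non-convex domains.

\begin{theorem}\label{necessary}
Let $G\subset\Omega$ be a convex domain, let $z\in\overline G$, and assume that $\Omega\subset z+T(G-z)$ for some $T\ge1$. Then the following statements hold for all $\lambda\ge1$, with $c>0$ independent of $z$ and $\lambda$.
\begin{enumerate}
\item[(i)] If $\WP(\Omega)\subset L^\Psi(\Omega)$, then $|\Omega\cap(z+\Psi^{-1}(\lambda)B_\lambda)|\ge c/\lambda$.
\item[(ii)] If $\Omega$ is an extension domain for $\WP$, then $|\Omega\cap(z+K_\lambda)|\ge c/\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\lambda$ in a bounded range, the bodies in question contain a fixed Euclidean ball, and both claims follow from \eqref{doubling}. So let $\lambda>3^n/|G|$. Write $B=B_\lambda$, and choose $h>0$ so that
$$
|G\cap(z+hB)|=1/\lambda .
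$$
By \eqref{doubling}, it suffices to prove that $h\le C\Psi^{-1}(\lambda)$ in case (i), and that $h\le Ch_\lambda$ in case (ii).

We have $|G\cap(z+3hB)|\le3^n/\lambda<|G|$. Hence there is $y_0\in G$ with $N_\lambda(y_0-z)=3h$. In particular, $h\le C\lambda$ by \eqref{levels}. Consider the function
$$
u(y)=\big(h-N_\lambda(y-z)\big)_+ .
$$
The hypothesis on $G$ gives $|\Omega\cap(z+hB)|\le T^n/\lambda$. Therefore
$$\int_\Omega\Phi(\nabla u)\le T^n,\qquad \int_\Omega u\le T^nh/\lambda\le C,$$
and the norm of $u$ in $\WP(\Omega)$ is bounded by a constant. Put
$$
E=G\cap(z+\tfrac h2B),\qquad E'=G\cap(y_0+hB).
$$
Then $u\ge h/2$ on $E$ and $u=0$ on $E'$. By \eqref{doubling} and the inclusion $z+hB\subset y_0+4hB$, both sets have measure at least $4^{-n}/\lambda$.

(i) By the closed graph theorem, $\|u\|_{L^\Psi(\Omega)}\le C$. Hence $\Psi(h/(2C))\le4^n\lambda$. Since $\Psi^{-1}$ is concave, $h\le C\Psi^{-1}(\lambda)$.

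(ii) By the open mapping theorem, $u$ has an extension $U$ with $\int_{\R^n}\Phi(\nabla U)\le C$. The convex set $S=z+4hB$ contains $E$ and $E'$, and its measure is $(4h/h_\lambda)^n/\lambda$. Apply Lemma \ref{segments} in $\mathcal O=S$, with $R=hB$, to the pairs $(E,S)$ and $(E',S)$. By \eqref{young}, for any $0<\delta\le1$ we may take
$$s=h\delta,\qquad F=h\delta^{1-b}\Phi(\nabla U)/\lambda.$$
Split the integral in $t$ at a point $\eta\in(0,1/2]$. Use the first term of the minimum for $t<\eta$ and the second for $t>\eta$. This gives
$$
\frac h2\le|U_E-U_S|+|U_{E'}-U_S|\le16h\delta+Ch\delta^{1-b}\Big(\eta+\eta^{-n}\Big(\frac{h_\lambda}h\Big)^n\Big).
$$
Taking $\delta=1/64$ and then $\eta$ small, we obtain $h\le Ch_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{orlicz} and \ref{convex}]
The necessity in Theorem \ref{orlicz} is Theorem \ref{necessary} with $G=\Omega$ and $T=1$. By Lemma \ref{admconvex}, all bodies are admissible. So the sufficiency in (i) follows from Theorem \ref{embed}.

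Under the condition in (ii), inequality \eqref{doubling} gives
$$V_\Omega(tK_\lambda)\ge t^nV_\Omega(K_\lambda)\ge c|tK_\lambda|\qquad(0<t\le1).$$
Thus Theorem \ref{extend} applies with $\e=1$.

By \eqref{boxes} and \eqref{doubling}, parts (i) and (iii) of Theorem \ref{convex} are special cases of Theorem \ref{orlicz}. Part (ii) was proved in Section 3.
\end{proof}

\section{Smooth domains}

A unit vector $\nu$ is called a \emph{round direction} for $\Omega$ if $\Omega$ lies in a ball whose boundary passes through a point $z\in\partial\Omega$ and has outer normal $\nu$ there. Let $\varrho$ be the radius of this ball. If $z+y\in\Omega$, then $|y|^2<-2\varrho\,y\cdot\nu$. Hence, for every body $R$,
\begin{equation}\label{cap}
\Omega\cap(z+R)\subset z+\{y\in R:|y|^2\le2\varrho H_R(\nu)\}.
\end{equation}
If $\Omega$ is of class $C^{1,1}$, it also contains a ball $G$ tangent to $\partial\Omega$ at $z$. The two balls are homothetic with centre $z$, so Theorem \ref{necessary} applies at $z$.

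\begin{lemma}\label{round}
Almost every unit vector is a round direction for $\Omega$.
\end{lemma}

\begin{proof}
Let $H(\xi)=\sup_{y\in\Omega}y\cdot\xi$. By Aleksandrov's theorem \cite[\S6.4]{EG}, the convex function $H$ has a second order Taylor expansion at almost every point. By homogeneity, this holds at almost every unit vector $\nu$.

For such $\nu$, the point $z=\nabla H(\nu)$ is the unique point of $\overline\Omega$ with $z\cdot\nu=H(\nu)$, and it lies on $\partial\Omega$. Since $H$ is Lipschitz, there is $C$ such that
$$H(\nu+\xi)\le H(\nu)+z\cdot\xi+C|\xi|^2\qquad\text{for all}\quad\xi\in\R^n.$$
For $y\in\Omega$, take $\xi=(y-z)/(2C)$. We obtain $|y-z|^2\le4C(z-y)\cdot\nu$. Thus $\Omega$ lies in the ball of radius $2C$ centred at $z-2C\nu$.
\end{proof}

\begin{theorem}\label{ball}
Let $a>1$. The following statements are equivalent:
\begin{enumerate}
\item[(a)] every bounded $C^{1,1}$ domain is an extension domain for $\WP$;
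\item[(b)] the unit ball is an extension domain for $\WP$;
\item[(c)] $d(K_\lambda)^2\le Cw(K_\lambda)$ for all $\lambda\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (c) holds, then $d(tK_\lambda)^2\le Ct\,w(tK_\lambda)$. So Lemma \ref{admsmooth} applies to $tK_\lambda$ for all small $t$, uniformly in $\lambda$, and (a) follows from Theorem \ref{extend}. Clearly, (a) implies (b).

Next, let $\nu$ be a round direction for a $C^{1,1}$ extension domain. Theorem \ref{necessary}(ii), together with \eqref{cap} and \eqref{slab}, gives
\begin{equation}\label{curv}
d(K_\lambda)^2\le CH_{K_\lambda}(\nu)\qquad(\lambda\ge1).
\end{equation}
For the ball, every direction is round, and the constant does not depend on $\nu$, since we may take $G=\Omega$. Minimizing over $\nu$, we see that (b) implies (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
By Lemma \ref{round}, the first coordinate vector $e_1$ is a round direction for almost every rotation of $\Omega$. It is also round for a ball. So it is enough to prove necessity when $e_1$ is round. We write $r=1/\lambda$.

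(i) Let $\tau=1/q$ and $\gamma_i=\max\{\kappa_i,\kappa_1/2\}$. Then \eqref{ballq} means that $\sum\gamma_i\le1$. Put
$$
R_\lambda=t\prod_{i=1}^n(-r^{\gamma_i},r^{\gamma_i}),\qquad t=\min\{\e_0,1\}/n .
$$
We have $w(R_\lambda)=tr^{\kappa_1}$ and $d(R_\lambda)^2\le nt^2r^{\kappa_1}$. By Lemma \ref{admsmooth}, the body $R_\lambda$ is admissible and $V_\Omega(R_\lambda)\ge cr^{\sum\gamma_i}$. By \eqref{boxes}, it lies in $\lambda^{1/q}B_\lambda$. Hence \eqref{ballq} implies the embedding by Theorem \ref{embed}.

Conversely, assume that the embedding holds and that $e_1$ is round. Theorem \ref{necessary}(i), \eqref{boxes} and \eqref{cap} give
$$
cr\le|\Omega\cap(z+Q_r^\tau)|\le C\prod_{i=1}^n\min\{r^{\kappa_i},r^{\kappa_1/2}\}=Cr^{\sum\gamma_i}.
$$
Letting $r\to0$, we obtain \eqref{ballq}.

(ii) Let $\tau=\tau_0$. Then \eqref{balle} means that $\kappa_1\le2\kappa_n$. By \eqref{boxes},
$$
d(K_\lambda)\asymp r^{\kappa_n},\qquad w(K_\lambda)\asymp H_{K_\lambda}(e_1)\asymp r^{\kappa_1}.
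$$
Thus sufficiency follows from Theorem \ref{ball}, and necessity follows from \eqref{curv} with $\nu=e_1$.
\end{proof}

\section{Appendix}

We evaluate condition $(D_\tau)$ for a family of convex domains that includes the cross-polytope and the Euclidean ball. For $1\le m<\infty$, let
$$\Omega_m=\Big\{x:\sum_{i=1}^n|x_i|^m<1\Big\}.$$

\begin{theorem}\label{lm}
Let $\tau<1/p_1$. Then $\Omega_m$ satisfies $(D_\tau)$ if and only if
$$
\sum_{i=1}^n\max\{\kappa_i,\kappa_1/m\}\le1 .
$$
\end{theorem}

\begin{proof}
Let $0<r\le1$ and $\rho_i=r^{\max\{\kappa_i,\kappa_1/m\}}$. Then $\rho_i^m\le\rho_1\le\rho_i\le\min\{1,r^{\kappa_i}\}$. It suffices to show that $V_{\Omega_m}(Q_r^\tau)\asymp\prod\rho_i$.

If $y\in\Omega_m\cap(e_1+Q_r^\tau)$, then $y_1>1-\rho_1$, so $|y_i|^m<m\rho_1$ for $i\ge2$. Letting the centre of the box tend to $e_1$ from inside $\Omega_m$, we get the upper bound.

For the lower bound, let $x\in\Omega_m$. By symmetry we may assume that all $x_i\ge0$. Put $\eta=1/(4n)$. If all $x_i\le2\eta$, then the box with centre $x$ and half-sides $\eta\rho_i$ lies in $\Omega_m$.

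Otherwise, $x_j>2\eta$ for some $j$. Put $\delta=\eta^m/(2n)$, and consider the box of points $y$ with
$$
x_j-\eta\rho_j<y_j<x_j-\eta\rho_j/2,\qquad x_i-\delta\rho_i<y_i<x_i\quad(i\ne j).
$$
For these points,
$$y_j^m\le x_j^m-\eta^m\rho_1/2,\qquad |y_i|^m\le x_i^m+\delta\rho_1\quad(i\ne j).$$
Hence the box lies in $\Omega_m\cap(x+Q_r^\tau)$. Its volume is $c\prod\rho_i$.
\end{proof}

For a cube with edges parallel to the axes, $(D_\tau)$ is plainly equivalent to $\sum\max\{\kappa_i,0\}\le1$. This is the limiting case $m=\infty$.

At the other end of the scale, for $m=1$ the condition reads $n\kappa_1\le1$. By Theorem \ref{convex}, the space $\Wp(\Omega_1)$ is therefore embedded in exactly the same spaces $L^q$, $q<\infty$, as the isotropic space $W^{1,p_1}(\Omega_1)$. For $p_1>1$, the cross-polytope $\Omega_1$ is an extension domain for $\Wp$ if and only if $p_1=\dots=p_n$.

\end{document}
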